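# Switch Equivalence and Event Structures for Left-Linear Adhesive Rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which rewriting systems that merge parts of their state have a well-behaved notion of concurrent computation? Baldan, Castelnovo, Corradini and Gadducci proved that in a *well-switching* double-pushout system, equivalent derivations can be connected without useless switches. We replace their sufficient condition by one that is necessary and sufficient whenever the relevant pushouts exist, and we show that the reorderings of a derivation then form an antimatroid. We also prove the local Church–Rosser theorem for left-linear rules in every adhesive category with pushouts. Finally, we settle the problem, raised by the same authors, of giving well-switching systems a weak prime domain semantics. For consuming rules, the traces generate such a domain in every $\mathcal M$-adhesive category with pushouts. Without pushouts they need not come from any event structure.

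## 1 Introduction

A concurrent computation is often described as a sequence of steps in which the order of independent steps has been forgotten. In double-pushout (DPO) rewriting [7], this idea is expressed by *switch equivalence*. For linear rules, which delete, preserve and create items, switch equivalence can be recognised from the colimit of a derivation, both for graphs [6] and in adhesive categories [3, 10].

Left-linear rules may also merge items. Two independent steps may then have no switch, or several. Baldan, Gadducci and Sobociński [4] identified a class of categories in which switches exist. Baldan, Castelnovo, Corradini and Gadducci [1] extended it to a class $\mathbb B^+$ of $\mathcal M$-adhesive categories, containing all presheaf categories. They also introduced *well-switching* systems, in which every witness of independence is unique and yields a switch. Their main theorem says that equivalent derivations in such a system are connected by switches that only remove inversions, and that these switches can be performed in a canonical order.

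Well-switching excludes some simple systems. Consider the rule on simple directed graphs that deletes the middle node of a path $x\to v\to y$ and merges $x$ with $y$. Start from the graph with edges
$$x\to v,\qquad v\to y_1,\qquad v\to y_2,\qquad y_1\to w\to y_2 .$$
Contracting $w$ identifies the two edges leaving $v$, after which $v$ can be contracted. These two steps have two witnesses of independence, and neither yields a switch. So both requirements of well-switching fail. Nevertheless, the conclusions of [1] hold for this system, as we shall see.

Our results are the following.

1. **An exact characterisation** (Theorem 3.6). Useless switches can always be avoided *if and only if* two consecutive steps never have two different switches. This requires an existence assumption on pushouts, which is met by every well-switching system and by every system over a category with pushouts. The reorderings of a derivation then form an antimatroid, and the canonical form follows (Corollary 3.7).
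2. **Church–Rosser** (Theorem 3.3). In an adhesive or quasiadhesive category with pushouts, every witness of independence yields a switch. The additional conditions of [1, 4] are therefore unnecessary in these categories, which include all elementary toposes.
3. **Colimits** (Theorem 3.10). The colimit description of switch equivalence fails for general left-linear systems [1]. When pushouts exist, it holds exactly for the systems in item 1.
4. **Event structures** (Theorem 3.11). When pushouts exist and rules are consuming, the traces of these systems are the finite configurations of an event structure. Hence they generate a weak prime domain. Without pushouts this is false, even for well-switching systems (Example 3.12).

The closest precedent for item 4 is the semantics of graph rewriting with fusions by Baldan, Corradini and Gadducci [2]. Its extension to $\mathcal M$-adhesive categories is proposed in the conclusions of [1], and we know of no later solution.

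We borrow several classical ideas. Colimits of derivations come from [2, 3, 6]. Projecting an equivalence proof along a step goes back to Lévy's residuals [12]; see [9] for related operations on linear DPO derivations. The main new ingredients are a locality lemma for arbitrary pushouts and an inductive definition of events through subobjects of colimits.

*Synopsis.* In §2 we fix notation. In §3 we state the results and give the examples that delimit them, and §4 concludes. Appendix A develops the categorical tools, and Appendix B proves the results of §3.

## 2 $\mathcal M$-adhesive categories and derivations

### 2.1 $\mathcal M$-adhesivity

We use the definitions of [1]. Let $\mathbf X$ be a locally small category. Let $\mathcal M$ be a class of monos that contains the isomorphisms and is closed under composition, pullback and pushout.

A pushout square is *Van Kampen* if the following holds for every commutative cube over it whose two back faces are pullbacks: the top face is a pushout if and only if the two front faces are pullbacks. The category $\mathbf X$ is *$\mathcal M$-adhesive* if pullbacks and pushouts along $\mathcal M$ exist, and these pushouts satisfy the Van Kampen condition for cubes whose vertical arrows are in $\mathcal M$. It is *strictly* $\mathcal M$-adhesive if they satisfy it for all cubes. Adhesive and quasiadhesive categories are strictly $\mathcal M$-adhesive for monos and regular monos respectively [10], and toposes are adhesive [11].

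Throughout, $\mathbf X$ is $\mathcal M$-adhesive and *subobject* means $\mathcal M$-subobject. A subobject $W\le U$ *contains* an arrow $a\colon A\to U$ if $a$ factors through $W$. Its preimage along $a$ is written $a^{-1}W$.

We use three standard facts [1, Appendix A]. Let $G=D+_KL$ be a pushout along an arrow $K\to L$ of $\mathcal M$, with injection $m\colon L\to G$.

- **(A1)** The square is a pullback, so $m^{-1}D=K$.
- **(A2)** Its pullback along any subobject of $G$ is a pushout.
- **(A3)** A subobject $W\le G$ satisfies $W\le D$ if and only if $m^{-1}W\le K$. In particular, $m$ determines the pushout complement $D$.

### 2.2 Rewriting systems and derivations

A *rule* is a span $L\xleftarrow{l}K\xrightarrow{r}R$ with $l\in\mathcal M$. It is *consuming* if $l$ is not an isomorphism. A *system* is a set of rules over $\mathbf X$. A *step* $s$ from $G$ to $H$ is a diagram of two pushouts
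$$\begin{array}{ccccc}
L_s&\xleftarrow{\ l_s\ }&K_s&\xrightarrow{\ r_s\ }&R_s\\
{\scriptstyle m_s}\downarrow\ \ &&{\scriptstyle k_s}\downarrow\ \ &&\ \ \downarrow{\scriptstyle h_s}\\
G&\xleftarrow{\ f_s\ }&D_s&\xrightarrow{\ g_s\ }&H
\end{array}$$
whose top row is a rule of the system. We call $m_s$ the *match* and $h_s$ the *co-match*, and we regard $D_s$ as a subobject of $G$.

A *derivation* is a sequence $d=s_1\cdots s_n$ of steps, where $s_i$ goes from $G_{i-1}$ to $G_i$. We abbreviate $m_{s_i}$ to $m_i$, and similarly for the other data.

For derivations with the same source, $d\cong d'$ means that their diagrams are isomorphic, with identities on the rules and on the source. By (A3), a rule and a match determine a step up to $\cong$. We work up to $\cong$, transporting later steps along the isomorphism of targets. The abstraction equivalence of [1] also allows an isomorphism of sources; transport reduces that case to ours.

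The *track* $\operatorname{tr}(s)$ is the partial map given by the span $(f_s,g_s)$. The track of a derivation is the composite, by pullback, of the tracks of its steps.

We write $U_d$ for the colimit of the diagram $d$, which exists by Lemma A.2. Its injections are $\iota_i\colon G_i\to U_d$, and we put $\bar m_i=\iota_{i-1}m_i$ and $\bar h_i=\iota_ih_i$.

## 3 Independence and concurrent semantics

### 3.1 Church–Rosser: existence of switches

An *independence pair* for consecutive steps $s\cdot t$ consists of arrows $\alpha\colon R_s\to D_t$ and $\beta\colon L_t\to D_s$ with $f_t\alpha=h_s$ and $g_s\beta=m_t$. Since $f_t$ is mono, there is at most one choice of $\alpha$. The subobject $P=g_s^{-1}D_t$ of $D_s$ contains $k_s$ and $\beta l_t$.

**Definition 3.1.** Following [1], the pair is *strong* if

- **(S1)** $D_t=P+_{K_s}R_s$, with injection $\alpha$;
- **(S2)** $D_s=P+_{K_t}L_t$, with injection $\beta$;
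- **(S3)** the pushout $P+_{K_t}R_t$ exists.

We call the pair *exact* if it satisfies (S2).

Write $P[A,B]$ for the colimit of $A\leftarrow K_s\to P\leftarrow K_t\to B$. A strong pair presents $s\cdot t$ as the first of the two derivations
$$\begin{aligned}
&P[L_s,L_t]\leftarrow P[K_s,L_t]\to P[R_s,L_t]\leftarrow P[R_s,K_t]\to P[R_s,R_t],\\
&P[L_s,L_t]\leftarrow P[L_s,K_t]\to P[L_s,R_t]\leftarrow P[K_s,R_t]\to P[R_s,R_t].
\end{aligned}$$
The second is its *switch*, and the two together form a *diamond*. This is the Church–Rosser construction of [1]. By (A1), the switch has a strong pair with the same $P$, and switching along that pair restores $s\cdot t$.

For a diamond with sides $v\cdot w'$ and $w\cdot v'$, we have $P=D_v\cap D_w$ and
$$\operatorname{tr}(v\cdot w')=\operatorname{tr}(w\cdot v'),\qquad m_{w'}=\operatorname{tr}(v)\,m_w,\qquad m_{v'}=\operatorname{tr}(w)\,m_v. \tag{1}$$
Indeed, both tracks are the span with apex $P$.

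**Remark 3.2.** In [1], switches are also defined axiomatically, by prescribing only matches and co-matches. Read literally, this allows twisting the target by an automorphism that fixes the co-matches. Such a twist can redirect later steps even for linear rules. We use only the switches constructed above, and we read the results of [1] in the same way.

A system *has rule pushouts* if, for each rule, $r$ has pushouts along all arrows out of $K$. This holds for linear systems, where $r\in\mathcal M$, and whenever $\mathbf X$ has pushouts.

**Theorem 3.3 (Local Church–Rosser).**

1. *An independence pair is strong if and only if it is exact and the pushouts $P+_{K_s}R_s$ and $P+_{K_t}R_t$ exist.*
2. *If $\mathbf X$ is strictly $\mathcal M$-adhesive, every independence pair is exact.*

*Hence, in a system with rule pushouts over a strictly $\mathcal M$-adhesive category, every independence pair is strong.*

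The example in the introduction shows that strictness cannot be omitted.

### 3.2 Switch-deterministic systems

A system is *well-switching* [1] if all its independence pairs are strong and any two consecutive steps have at most one. We weaken both requirements.

**Definition 3.4.** A system *has enough pushouts* if the two pushouts of Theorem 3.3(1) exist for every exact pair. It is *switch-deterministic* if any two consecutive steps have at most one strong pair.

Well-switching systems have both properties. Systems with rule pushouts have enough pushouts.

**Example 3.5.** Simple directed graphs, with loops allowed, have all pushouts. They are $\mathcal M$-adhesive for the embeddings of induced subgraphs [5]. The rule of the introduction has $L=(x\to v\to y)$, the discrete interface $K=\{x,y\}$, and a single node as $R$.

In a pushout $P+_KL$, the image of $v$ is the only node outside $P$, and it has exactly one predecessor and one successor. So an exact pair is determined by $P$, which depends only on the two steps. The system is therefore switch-deterministic, although it is not well-switching.

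Write $d\equiv_\sigma d'$ if, up to $\cong$, a sequence of switches of adjacent steps turns $d$ into $d'$ and sends position $i$ to position $\sigma(i)$. Write $d\equiv d'$ if this holds for some $\sigma$. Such a sequence has length at least $|\mathrm{inv}(\sigma)|$, the number of inversions of $\sigma$. Equality means that every switch removes an inversion.

**Theorem 3.6 (Characterisation).** *For a system with enough pushouts, the following are equivalent.*

1. *The system is switch-deterministic.*
2. *Whenever $d\equiv_\sigma d'$, this is witnessed by a sequence of exactly $|\mathrm{inv}(\sigma)|$ switches.*
3. *Whenever $d\equiv_{\mathrm{id}}d'$, we have $d\cong d'$.*

The main theorem of [1] is the well-switching case of (1)⇒(2).

We can also describe which permutations occur. Label the steps of $d$ by $1,\dots,n$, and carry the labels along switches. Let $\mathcal L(d)$ be the set of words of labels so obtained. Let $\mathcal F(d)$ consist of the underlying sets of their prefixes.

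**Corollary 3.7 (Antimatroid and canonical form).** *In a switch-deterministic system with enough pushouts, the following hold.*

1. *$\mathcal F(d)$ is closed under unions, and hence is an antimatroid in the sense of [8].*
2. *An ordering of the labels belongs to $\mathcal L(d)$ if and only if the sets of all its prefixes belong to $\mathcal F(d)$. It determines the corresponding derivation up to $\cong$.*
3. *If $d\equiv_\sigma d'$, then $d'$ is reached by always switching the last adjacent pair of steps that is out of order with respect to $d'$.*

**Example 3.8 (Some pushouts are needed).** Let $\mathbf X$ be the poset of subsets of $\{1,2,3,4\}$ other than $\{1,3\}$, with $\mathcal M$ the identities. Take the four rules $\emptyset\leftarrow\emptyset\to\{i\}$. Independence pairs are unique, because $\mathbf X$ is a poset.

The sets $\{1\}$ and $\{3\}$ have no join. So the derivations from $\emptyset$ that use each rule once are the orderings that do not begin with $13$ or $31$. There is a switching sequence
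$$3412,\ 4312,\ 4321,\ 4231,\ 2431,\ 2413,\ 2143,\ 1243,\ 1234 .$$
Removing the only adjacent inversion of $3412$ would give $3142$, which is not a derivation. Thus (1) holds in Theorem 3.6, but (2) fails.

### 3.3 Recognising switch equivalence from colimits

**Definition 3.9** (cf. [1, 2]). Let $d$ and $d'$ have the same source and length. A permutation $\sigma$ is *consistent* between them if $s_i$ and $s'_{\sigma(i)}$ use the same rule for every $i$, and some isomorphism $\xi\colon U_d\to U_{d'}$ satisfies
$$\xi\iota_0=\iota'_0,\qquad \xi\bar m_i=\bar m'_{\sigma(i)},\qquad \xi\bar h_i=\bar h'_{\sigma(i)}\quad\text{for all }i.$$

Merging can make different matches indistinguishable in the colimit. The next result shows that switch-determinism is exactly what makes this harmless.

**Theorem 3.10 (Consistent permutations).** *A system with rule pushouts is switch-deterministic if and only if every consistent permutation $\sigma$ between two derivations is realised by $|\mathrm{inv}(\sigma)|$ switches. In that case, $d\equiv_\sigma d'$ holds if and only if $\sigma$ is consistent between $d$ and $d'$.*

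### 3.4 Event structures and weak prime domains

An *event structure* [2, 13] is a set $E$ with a symmetric irreflexive conflict relation $\#$ and an enabling relation $X\vdash e$, monotone in the finite set $X\subseteq E$. A *configuration* is a conflict-free set $C\subseteq E$ in which every element ends some sequence $e_1,\dots,e_k\in C$ with $\{e_1,\dots,e_{i-1}\}\vdash e_i$ for all $i$. The structure is *live* if any two events not in conflict, possibly equal, lie in a common configuration.

By [2], the *weak prime domains* are, up to isomorphism, exactly the posets of configurations of live event structures.

For an object $G$, let $\mathrm{Tr}(G)$ be the set of $\equiv$-classes of derivations from $G$, called *traces*. Order them by $[d]\le[d']$ if $d\cdot c\equiv d'$ for some $c$.

**Theorem 3.11 (Event structure semantics).** *Consider a switch-deterministic system with rule pushouts and consuming rules. For every object $G$, the poset $\mathrm{Tr}(G)$ is isomorphic to the poset of finite configurations of a live event structure. Consequently, its ideal completion is a weak prime domain.*

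In particular, this covers every consuming well-switching system over an $\mathcal M$-adhesive category with pushouts. The assumption on pushouts cannot be dropped.

**Example 3.12 (A well-switching system with no event structure).** Start with the poset of proper subsets of $\{a,b,c\}$. Form a category $\mathbf C$ by adding an object $T$ with two arrows $+,-\colon T\to x$ for every nonempty $x$. Composition with an inclusion preserves the sign, except that $\{c\}\subset\{a,c\}$ reverses it. This is associative, since no two proper inclusions between nonempty objects are composable.

Let $\mathbf X=\mathbf C\times\mathbf{Set}^4$, with $\mathcal M$ the pairs consisting of an isomorphism and a mono. This category is strictly $\mathcal M$-adhesive. Take four rules, with first components
$$\emptyset\leftarrow\emptyset\to\{z\}\quad(z=a,b,c)\qquad\text{and}\qquad T\leftarrow T\to T .$$
In the second component, each rule deletes one element from its own copy of $\mathbf{Set}$. Thus all rules are consuming.

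All arrows of $\mathbf C$ are mono and the second components are linear, so independence pairs are unique. They are strong by Theorem 3.3: the required pushouts exist because, if $y\cup\{z\}$ is proper and $x\subseteq y$, then $x\cup\{z\}$ is proper. So the system is well-switching.

Let $G=(\emptyset,(1,1,1,1))$. Each nonempty proper subset $x$ gives a trace, which the fourth rule extends to traces $x^+$ and $x^-$. For $x\subset y$, the traces $x,y,x^\varepsilon,y^{\varepsilon'}$ form a square of coverings, where $\varepsilon'$ is the composite of $\varepsilon$ with the inclusion.

Among finite configurations, a covering adds one event, and opposite sides of such a square add the same event. Suppose that $\mathrm{Tr}(G)$ were a poset of finite configurations. Following the cycle $a,ab,b,bc,c,ac,a$ would show that $a^+$ and $a^-$ add the same event to $a$, so $a^+=a^-$.

These two traces are distinct. Their derivations admit no switch, since there is no arrow $T\to\emptyset$. They are not isomorphic, since the only isomorphisms of $\mathbf C$ are identities. Hence $\mathrm{Tr}(G)$ arises from no event structure, even if non-binary conflict is allowed.

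## 4 Conclusions and further work

When rule pushouts exist, switch-determinism is equivalent both to the avoidance of useless switches and to their realisation from consistent permutations. For consuming rules it also yields a weak prime domain. Over strictly $\mathcal M$-adhesive categories with pushouts it coincides with well-switching, by Theorem 3.3, so the hypothesis of [1] is necessary there. Over simple graphs it is strictly weaker.

We have not treated event structures for non-consuming rules, where a step can be repeated at the same match. Nor have we bounded the length of switching sequences in systems that are not switch-deterministic.

## Appendix A. Pushouts and colimits of derivations

The first lemma concerns arbitrary pushouts: neither leg needs to be in $\mathcal M$.

**Lemma A.1 (Locality).** *Let $U'=U+_AB$ be a pushout of $k\colon A\to U$ and $r\colon A\to B$, with injections $g\colon U\to U'$ and $h\colon B\to U'$.*

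1. *If $W\le U$ contains $k$ and $W'=W+_AB$ exists, then $W'$ is a subobject of $U'$ and $g^{-1}W'=W$.*
2. *If $V\le U'$ contains $h$ and $W=g^{-1}V$, then $U'=U+_WV$.*
3. *A subobject $V\le U'$ containing $h$ is determined by $W=g^{-1}V$. It equals $W+_AB$ whenever this pushout exists.*

*Proof.* (1) Pushout decomposition gives $U'=U+_WW'$. This is a pushout along $\mathcal M$, so $W'\to U'$ is in $\mathcal M$ and (A1) applies.

(2) Let $v\colon V\to U'$ be the inclusion, and write $h=vh_0$. Form $Z=U+_WV$, with injections $x\colon U\to Z$ and $y\colon V\to Z$. Let $\psi\colon Z\to U'$ be the comparison arrow.

Since $gk=hr$, the subobject $W$ contains $k$, and $xk=yh_0r$. So there is $\varphi\colon U'\to Z$ with $\varphi g=x$ and $\varphi h=yh_0$. It satisfies $\psi\varphi=\mathrm{id}$.

We have $x^{-1}\psi^{-1}V=W$, so $\psi^{-1}V$ factors through $y$ by (A3). Since $\psi\varphi v=v$, it follows that $\varphi v=yz$ for some $z$. Applying $\psi$ gives $v=vz$, so $z=\mathrm{id}$. Thus $\varphi\psi$ fixes both $x$ and $y$, and $\psi$ is invertible.

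(3) By (2) and (A3), $V$ is the largest subobject whose preimage is contained in $W$. The last assertion follows from (1). ∎

A *cell extension* $U\to U'$ is a finite composite of pushouts of right legs $r\colon K\to R$ of rules. The resulting arrows $R\to U'$ are its *cells*.

**Lemma A.2.** *For $d=s_1\cdots s_n$, the colimit $U_d$ exists and the following hold.*

1. *The arrow $\iota_n$ is in $\mathcal M$, and $U_{d\cdot s}=U_d+_{K_s}R_s$. Hence $\iota_0$ is a cell extension with cells $\bar h_i$, and $\iota_0,\bar h_1,\dots,\bar h_n$ are jointly epic.*
2. *The colimits $U^i$ of the suffixes $s_{i+1}\cdots s_n$ form a chain of subobjects $G_n=U^n\le\dots\le U^0=U_d$. They satisfy*
$$U^{i-1}=U^i+_{K_i}L_i,\qquad \iota_{i-1}^{-1}U^i=D_i,\qquad \bar m_i^{-1}U^i=K_i .$$

*Proof.* Inductively, $U_{d\cdot s}$ is the pushout of $g_s$ along the $\mathcal M$-arrow $D_s\to G_n\to U_d$. So it exists, and its last injection is in $\mathcal M$. Pasting with the right square of $s$ gives (1).

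Similarly, $U^{i-1}$ is the pushout of $D_i\to G_i\to U^i$ along $f_i$. Pasting with the left square of $s_i$ and applying (A1) gives (2). ∎

**Lemma A.3.**

1. *A switch induces a consistent transposition, whose isomorphism $\xi$ also commutes with the injections of the target. Hence $d\equiv_\sigma d'$ implies that $\sigma$ is consistent.*
2. *A consistent permutation between $t\cdot c$ and $t\cdot c'$ that fixes the first position restricts to a consistent permutation between $c$ and $c'$.*

*Proof.* (1) The middle object of either side of a diamond is the pushout of its two neighbours over $P$. So a cocone on either side amounts to two arrows, out of $P[L_s,L_t]$ and $P[R_s,R_t]$, that agree on $P$. On both sides, the matches are obtained in the same way from the first arrow and the co-matches from the second. The two whole derivations therefore have the same cocones, which gives $\xi$.

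(2) The subobjects $U_c$ and $U_{c'}$ are pushout complements of the first match. By (A3), $\xi$ restricts to an isomorphism between them. This restriction commutes with the injections of the target of $t$, because it does so after composition with the jointly epic arrows $g_t$ and $h_t$. ∎

## Appendix B. Proofs of the results

### B.1 Proof for §3.1

*Proof of Theorem 3.3.* The subobject $D_t$ contains $h_s$. By Lemma A.1(3), condition (S1) holds as soon as $P+_{K_s}R_s$ exists. This proves (1).

For (2), let $H$ be the object between $s$ and $t$. Lemma A.1(2) gives a pushout $H=D_s+_PD_t$ along $\mathcal M$. Put $B=P+_{K_t}L_t$, and let $\varphi\colon B\to D_s$ be induced by $\beta$. Since $H=D_t+_{K_t}L_t$, pushout decomposition also gives $H=B+_PD_t$, with injection $g_s\varphi$.

Place this second pushout above the first, with vertical arrows $\varphi$ and three identities. The face over $P\to D_t$ is trivially a pullback. The face over $P\to D_s$ is a pullback because $\varphi^{-1}P=(g_s\varphi)^{-1}D_t=P$, by (A1) for the top face.

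By strictness, the face over $g_s$ is a pullback. Thus $\varphi$ is a pullback of $\mathrm{id}_H$, and so it is invertible. This is (S2). ∎

### B.2 Proofs for §3.2

In this subsection the system has enough pushouts, so exact pairs are strong.

**Lemma B.1 (Tracking).** *Suppose that a consistent permutation between $d=s_1\cdots s_n$ and $t\cdot c$ sends $s_j$ to $t$. For $0\le i<j$, put $a_i=\operatorname{tr}(s_1\cdots s_i)\,m_t$.*

1. *Each $a_i$ is total and satisfies $\iota_ia_i=\bar m_j$. The arrow $a_{j-1}$ has pushout complement $D_j$.*
2. *If $j>1$ and $m_j=a_{j-1}$, then $s_{j-1}\cdot s_j$ has a switch whose first match is $a_{j-2}$.*

*Proof.* Identify the two colimits. Write $K\to L$ for the left leg of the rule of $t$, and put $\bar m=\bar m_j=\iota_0m_t$. The subobject $W=U_c$ contains every $\bar h_i$. By Lemma A.2, it satisfies $\bar m^{-1}W=K$ and $\iota_0^{-1}W=D_t$. Put $W_i=\iota_i^{-1}W$, and let $U^i$ be the suffix colimits of $d$.

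We show by induction on $i<j$ that $a_i$ is total, that $\iota_ia_i=\bar m$, and that $G_i=W_i+_KL$ with injection $a_i$. For $i=0$ this is the left square of $t$.

Let $1\le i<j$. The arrow $\bar m$ is contained in $U^{j-1}\le U^i$, so $a_{i-1}$ is contained in $\iota_{i-1}^{-1}U^i=D_i$. Write $a_{i-1}=f_ib_i$. Then $a_i=g_ib_i$ is total, and $\iota_ia_i=\bar m$. Put $P_i=f_i^{-1}W_{i-1}=g_i^{-1}W_i$. By (A2),
$$D_i=P_i+_KL\quad\text{with injection }b_i. \tag{2}$$
Since $W_i$ contains $h_i$, Lemma A.1(2) gives $G_i=W_i+_{P_i}D_i$. Pasting with (2) completes the induction.

Now $m_j^{-1}W_{j-1}=\bar m^{-1}W=K$ and $a_{j-1}^{-1}D_j=\bar m^{-1}U^j=K$. Two applications of (A3) give $W_{j-1}=D_j$, which proves the first assertion.

In particular, if $j>1$, then $D_j$ contains $h_{j-1}$. If also $m_j=a_{j-1}$, this factorisation and $b_{j-1}$ form an independence pair. It is exact by (2), and its switch has first match $f_{j-1}b_{j-1}=a_{j-2}$. ∎

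Call $s_j$ a *residual of $t$* if $m_j=a_{j-1}$. In that case, Lemmas B.1 and A.3(1) can be applied repeatedly. They move $s_j$ to the front in $j-1$ switches, and the moving step remains a residual of $t$ throughout. We write the result as $t\cdot(d/t)$.

**Lemma B.2 (Projection).** *Let the system be switch-deterministic, and let $d$ be obtained from $t\cdot c$ by switches. Then the step of $d$ carrying the label of $t$ is a residual of $t$. Moreover, $d/t\equiv c$ by a sequence that respects labels.*

*Proof.* Both assertions hold for $d=t\cdot c$. Suppose that they hold for $d$, with the label of $t$ at position $j$. Let $\tilde d$ be obtained by a switch at positions $i,i+1$. We show that they hold for $\tilde d$.

*Case $i>j$.* The first $j$ steps are unchanged, and the same switch relates $d/t$ to $\tilde d/t$.

*Case $i+1=j$.* By determinism, this is the first switch used to construct $d/t$. So the moved step is a residual, and $\tilde d/t=d/t$.

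*Case $i=j$.* By (1), the moved step is a residual in $\tilde d$. By determinism, the first switch used to construct $\tilde d/t$ restores $d$. Again $\tilde d/t=d/t$.

*Case $i+1<j$.* By (1), the track of the first $j-1$ steps is unchanged, so step $j$ is still a residual. Move it to position $i+2$ in both derivations; the same switches do this in both.

Positions $i,i+1,i+2$ now hold $v\cdot w'\cdot t_3$ and $w\cdot v'\cdot t_3$, where $v\cdot w'$ and $w\cdot v'$ form a diamond. The next two switches in each derivation are
$$\begin{aligned}
v\cdot w'\cdot t_3&\ \rightsquigarrow\ v\cdot t_2\cdot w_1'\ \rightsquigarrow\ t_1\cdot v_1\cdot w_1',\\
w\cdot v'\cdot t_3&\ \rightsquigarrow\ w\cdot\tilde t_2\cdot v_1'\ \rightsquigarrow\ t_1\cdot w_1\cdot v_1'.
\end{aligned}$$
We may use the same step $t_1$ in both lines, since it is the residual of $t$ after a common prefix. The remaining switches affect only that prefix and $t_1$. It therefore suffices to show that $v_1\cdot w_1'$ and $w_1\cdot v_1'$ form a diamond.

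The transposition between them is consistent, by both parts of Lemma A.3. Moreover, (1) gives
$$m_{w_1'}=\operatorname{tr}(v\cdot t_2)\,m_w=\operatorname{tr}(t_1\cdot v_1)\,m_w=\operatorname{tr}(v_1)\,m_{w_1}.$$
Symmetrically, $m_{v_1'}=\operatorname{tr}(w_1)\,m_{v_1}$. By Lemma B.1, $v_1\cdot w_1'$ has a switch $x$ with first step $w_1$. By (1), the second match of $x$ is $m_{v_1'}$. Hence $x\cong w_1\cdot v_1'$.

This isomorphism induces an automorphism $\psi$ of the common target. We must check that $\psi=\mathrm{id}$, so that later steps are unaffected. The derivations $t_1\cdot x$ and $t_1\cdot w_1\cdot v_1'$ are related both by the switches above and by this isomorphism. The two induced isomorphisms of colimits agree on the source and on all co-matches, so they coincide by Lemma A.2(1). The first commutes with the target injections, and the second does so up to $\psi$. These injections are mono, so $\psi=\mathrm{id}$. ∎

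*Proof of Theorem 3.6.* (1)⇒(2). Use induction on the length, the empty case being trivial. Write $d'=t\cdot c$ and $j=\sigma^{-1}(1)$. By Lemma B.2, step $j$ can be moved to the front, and each of these $j-1$ switches removes an inversion. The same lemma gives $d/t\equiv c$ with the remaining permutation. Apply the induction hypothesis.

(2)⇒(3). The identity has no inversions.

(3)⇒(1). Let $(\alpha,\beta)$ and $(\alpha,\beta')$ be strong pairs for $s\cdot t$. Their switches are related by $\equiv_{\mathrm{id}}$, so they are isomorphic. Their first matches $f_s\beta$ and $f_s\beta'$ are therefore equal, and $\beta=\beta'$. ∎

*Proof of Corollary 3.7.* Suppose that two words of $\mathcal L(d)$ share a prefix $p$, and that one of them continues with the label $a$. By Lemma B.2 we can cancel the common steps one at a time. The same lemma then moves $a$ in the other word, by successive switches, to the position just after $p$. From this we deduce an exchange property:

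$(*)$ *Let $pa$ and $q$ be prefixes of words in $\mathcal L(d)$. If $q$ contains every letter of $p$ but not $a$, then $qa$ is also such a prefix.*

Start from a word extending $q$, and move the letters of $p$ to the front in order. This uses only switches within the first $|q|$ positions. Then move $a$ forward, stopping at position $|q|+1$. These last switches leave the first $|q|$ steps unchanged, so the earlier switches can be undone. The result begins with $qa$.

(1) Given two prefixes, append to the second the letters of the first that it lacks, in order. Each addition is allowed by $(*)$.

(2) Suppose that $q$ is a prefix and that the set of $qa$ belongs to $\mathcal F(d)$. Some prefix enumerating this set has the form $pap'$, and $(*)$ shows that $qa$ is a prefix. Induction proves the first assertion. The second is Theorem 3.6(3).

(3) Relabel so that the target word is $1\cdots n$. Let $w$ be the current word, with last descent $w_k>w_{k+1}$. Then $w_{k+1}$ is the least of $w_k,\dots,w_n$, so
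$$\{w_1,\dots,w_{k-1},w_{k+1}\}=\{w_1,\dots,w_{k-1}\}\cup\{1,\dots,w_{k+1}\}\in\mathcal F(d).$$
By (2), exchanging $w_k$ and $w_{k+1}$ gives a word of $\mathcal L(d)$. By Theorem 3.6, a single switch realises this exchange. Iterating reaches the target word, and hence $d'$. ∎

### B.3 Proofs for §3.3

From now on the system has rule pushouts. For a rule with left leg $l\colon K\to L$, a *site* in $U$ is a pair $(m,W)$ such that

- $m\colon L\to U$ is an arrow and $W\le U$ contains $ml$;
- the induced arrow $W+_KL\to U$ is in $\mathcal M$.

Thus the rule can be applied inside a subobject of $U$, with pushout complement $W$.

**Lemma B.3 (Rigidity).** *Let the system be switch-deterministic. Let $u\colon U\to U'$ be a cell extension, let $W'\le U'$ contain its cells, and put $W=u^{-1}W'$.*

1. *If $(m,W)$ is a site, then so is $(um,W')$.*
2. *If $(m,W)$ and $(m',W)$ are sites for the same rule and $um=um'$, then $m=m'$.*

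*Proof.* First let $U'=U+_{K_0}R_0$ be an extension by one cell. By Lemma A.1(3), $W'=W+_{K_0}R_0$. Let $Z=W+_KL\le U$ be given by $m$. By Lemma A.1(1),
$$Z'=Z+_{K_0}R_0=W'+_KL$$
is a subobject of $U'$ with preimage $Z$. This proves (1).

For (2), note that $Z'$ depends only on $um$ and $W'$. So $m$ and $m'$ give the same $Z$. Consider the two-step derivation
$$Z+_{K_0}L_0\ \leftarrow\ Z\ \to\ Z'\ \leftarrow\ W'\ \to\ W'+_KR .$$
Together with $R_0\to W'$, each of $m,m'\colon L\to Z$ is an exact independence pair, with $P=W$. Both pairs are strong, so $m=m'$.

For several cells, pull $W'$ back to the intermediate objects. Apply (1) forwards along the extension, and then (2) backwards. ∎

*Proof of Theorem 3.10.* Assume switch-determinism. Let a consistent permutation between $d$ and $t\cdot c$ send $s_j$ to $t$.

By Lemma B.1, $(a_{j-1},D_j)$ and $(m_j,D_j)$ are sites in $G_{j-1}$ whose arrows become equal in $U^{j-1}$. By Lemma A.2, $G_{j-1}\to U^{j-1}$ is a cell extension. Its cells are contained in $U^j$, whose preimage is $D_j$. Lemma B.3 gives $m_j=a_{j-1}$.

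So $s_j$ can be moved to the front, removing $j-1$ inversions. By Lemma A.3, the remaining permutation is consistent between $d/t$ and $c$. Induction on the length proves the forward implication.

The converse follows from Lemma A.3(1) and Theorem 3.6. The last assertion follows from the forward implication and Lemma A.3(1). ∎

### B.4 Proofs for §3.4

Assume the hypotheses of Theorem 3.11, and fix $G$. Choosing one step for each rule and applicable match arranges the derivations from $G$ into a tree. An *occurrence* is a nonempty derivation $d\cdot t$, thought of as the step $t$ with its history. Events will be equivalence classes of occurrences.

#### B.4.1 The subobject attached to an occurrence

Let $d=s_1\cdots s_n$. Call $W\le U_d$ *admissible* for $d\cdot t$ if

- $W\cap G_n=D_t$;
- for each $i$, either $W$ contains $\bar m_i$, or $\bar m_i^{-1}W\le K_i$.

**Lemma B.4.** *There is a greatest admissible subobject $W_{d\cdot t}$, and $(\iota_nm_t,W_{d\cdot t})$ is a site.*

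*Proof.* Define $W^i\le U^i$ downwards, starting from $W^n=D_t$, by
$$W^{i-1}=\begin{cases}W^i+_{K_i}L_i&\text{if }W^i\text{ contains }\bar m_il_i,\\ W^i&\text{otherwise.}\end{cases}$$
By Lemma A.1(1), these are subobjects and $W^{i-1}\cap U^i=W^i$. Hence $W^0\cap U^i=W^i$ for all $i$.

In the first case, $W^0$ contains $\bar m_i$. In the second, $\bar m_i^{-1}W^0=\bar m_i^{-1}W^{i-1}\le\bar m_i^{-1}U^i=K_i$. So $W^0$ is admissible.

The objects $W^i+_{K_t}L_t$ are obtained from $G_n=U^n$ by the same attachments. By Lemma A.1(1) again, they are subobjects of $U^i$. Thus $W^0$ gives a site.

Let $V$ be admissible. We prove $V\cap U^i\le W^i$ downwards, the case $i=n$ being clear.

- If $\bar m_i^{-1}V\le K_i$, then $V\cap U^{i-1}\le U^i$ by (A3), and the induction hypothesis applies.
- Otherwise $V$ contains $\bar m_i$, so $V\cap U^i\le W^i$ contains $\bar m_il_i$. By (A2), $V\cap U^{i-1}=(V\cap U^i)+_{K_i}L_i\le W^{i-1}$.

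Hence $V\le W^0$. ∎

**Lemma B.5.** *Let $v\cdot t'$ and $t\cdot v'$ form a diamond at the target of $d$. Then $W_{d\cdot v\cdot t'}$ contains the match and co-match of $v$, and its preimage in $U_d$ is $W_{d\cdot t}$.*

*Proof.* Put $W=W_{d\cdot t}$. Since $D_t$ contains $m_v$, the subobject $W$ contains $\bar m_v$. By Lemma A.1(1), $W^+=W+_{K_v}R_v$ is a subobject of $U_{d\cdot v}$ with preimage $W$. It contains $\bar m_v$ and $\bar h_v$.

The intersection of $W^+$ with the target of $v$ contains $h_v$, and its preimage under $g_v$ is $D_v\cap D_t$. The same is true of $D_{t'}$, so the two are equal by Lemma A.1(3). Thus $W^+$ is admissible, and $W^+\le W_{d\cdot v\cdot t'}$.

Let $V\ge W$ be the preimage of $W_{d\cdot v\cdot t'}$ in $U_d$. It inherits the second admissibility condition. The matches of $t$ and $t'$ agree in $U_{d\cdot v}$, so
$$m_t^{-1}(V\cap G_n)=m_{t'}^{-1}D_{t'}=K_t .$$
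By (A3) and $V\ge W$, we get $V\cap G_n=D_t$. Hence $V$ is admissible, and $V=W$. ∎

#### B.4.2 Events

We define a relation $\approx$ on occurrences by induction on their length, maintaining the following invariant.

**I($n$).** *On occurrences of length at most $n$, the relation $\approx$ is an equivalence, and no occurrence is related to one of its proper prefixes.*

The invariant I(0) is vacuous. Assume I($n$).

A *bundle* is a finite, nonempty, prefix-closed set $F$ of derivations from $G$ of length at most $n$. Write $\langle d,d',\dots\rangle$ for the bundle generated by the listed derivations. Let $\mathrm{ev}(F)$ be the set of $\approx$-classes that meet $F$, and put $\mathrm{ev}(d)=\mathrm{ev}(\langle d\rangle)$.

Let $U_F$ be the colimit of the tree of steps in $F$, subject to the extra equations that related occurrences have equal co-matches. Its existence is part of Lemma B.7.

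**Definition B.6.** For occurrences of length at most $n+1$, put $d\cdot t\approx d'\cdot t'$ if both of the following hold.

- **(E1)** The steps $t$ and $t'$ use the same rule, and their matches agree in $U_{\langle d,d'\rangle}$.
- **(E2)** Some $W\le U_{\langle d,d'\rangle}$ has preimages $W_{d\cdot t}$ in $U_d$ and $W_{d'\cdot t'}$ in $U_{d'}$, and contains the match and co-match of every class that belongs to exactly one of $\mathrm{ev}(d)$ and $\mathrm{ev}(d')$.

We call $W$ a *witness*.

These clauses refer to $\approx$ only on prefixes of $d$ and $d'$. So the new relation extends the previous one.

**Lemma B.7.** *The colimit $U_F$ exists, and each $e\in\mathrm{ev}(F)$ has a well-defined match $\bar m_e$ and co-match $\bar h_e$ in it. For $F\subseteq F'$, the arrow $U_F\to U_{F'}$ is a cell extension whose cells are the $\bar h_e$ with $e\in\mathrm{ev}(F')\setminus\mathrm{ev}(F)$. Also $U_{\langle d\rangle}=U_d$.*

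*Proof.* The smallest bundle has colimit $G$. Add one occurrence $d\cdot t$ at a time, with $d\in F$. Extending a cocone over $t$ amounts to choosing an arrow out of $R_t$ that agrees on $K_t$ with the match.

If the class of $d\cdot t$ is new, the new colimit is therefore $U_F+_{K_t}R_t$. Otherwise, the arrow must be the co-match of a related occurrence in $F$. By (E1), the two matches already agree in $U_F$. So this choice satisfies the required equation, and the colimit is unchanged.

The last assertion holds because, by I($n$), no two occurrences in $\langle d\rangle$ are related. ∎

**Lemma B.8 (Amalgamation).** *Let $F_0\subseteq F_1,F_2$ be bundles. For $i=1,2$, let $W_i\le U_{F_i}$ contain the cells of $U_{F_0}\to U_{F_i}$. If $W_1$ and $W_2$ have the same preimage $W_0$ in $U_{F_0}$, then some subobject of $U_{F_1\cup F_2}$ has preimages $W_1$ and $W_2$.*

*Proof.* Use induction on $|F_2\setminus F_0|$. If this is zero, take $W_1$.

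Otherwise choose a minimal $o\in F_2\setminus F_0$, with class $e$. Put $F_0'=F_0\cup\{o\}$ and $F_1'=F_1\cup\{o\}$. Define $W_1'\le U_{F_1'}$ as follows.

- If $e\in\mathrm{ev}(F_1)$, put $W_1'=W_1$.
- Otherwise $W_2$ contains $\bar h_e$. So $W_0$ contains the attaching arrow $K\to U_{F_0}$ of this cell, and $W_1$ contains its image. Put $W_1'=W_1+_KR$.

In both cases $W_1'$ has preimage $W_1$, using Lemma A.1(1) in the second. It also contains all cells of $U_{F_0}\to U_{F_1'}$.

The preimages of $W_1'$ and $W_2$ in $U_{F_0'}$ both contain the cell of $U_{F_0}\to U_{F_0'}$, if there is one. Both have preimage $W_0$, so they coincide by Lemma A.1(3). Apply the induction hypothesis to $F_0'\subseteq F_1',F_2$. ∎

**Lemma B.9.** *The invariant I($n+1$) holds.*

*Proof.* Symmetry is clear, and $W_{d\cdot t}$ witnesses reflexivity.

For transitivity, let $o_1\approx o_0\approx o_2$, where $o_i=d_i\cdot t_i$. Amalgamate the two witnesses over $\langle d_0\rangle$. This gives $W\le U_{\langle d_0,d_1,d_2\rangle}$ with preimage $W_{o_i}$ in each $U_{d_i}$. It contains $\bar m_e$ and $\bar h_e$ whenever $e$ belongs to some but not all of the three sets $\mathrm{ev}(d_i)$. So its preimage $V$ in $U_{\langle d_1,d_2\rangle}$ satisfies (E2) for $o_1$ and $o_2$.

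By Lemmas B.4 and B.3(1), the matches of $t_1$ and $t_2$ each form a site with $V$. They become equal in $U_{\langle d_0,d_1,d_2\rangle}$, where both equal the match of $t_0$. The cells of
$$U_{\langle d_1,d_2\rangle}\to U_{\langle d_0,d_1,d_2\rangle}$$
are contained in $W$. By Lemma B.3(2), the two matches already agree in $U_{\langle d_1,d_2\rangle}$. This is (E1).

Finally, suppose that $s_1\cdots s_j\approx d\cdot t$, where $d=s_1\cdots s_k$ and $j\le k\le n$. By (E1), $\bar m_j=\iota_km_t$ in $U_d$. So $\bar m_j$ is contained in $U^k\le U^j$. But $\bar m_j^{-1}U^j=K_j$, so $l_j$ is invertible. This contradicts the assumption that rules are consuming. ∎

This completes the construction of $\approx$. Its classes are the *events*, and Lemmas B.7 and B.8 now hold for all bundles.

**Lemma B.10.**

1. *If $d\cdot t\approx d\cdot t'$, then $t=t'$.*
2. *Switches preserve the event of every labelled step.*

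*Proof.* (1) The matches agree in $U_d$, and the injection of the target of $d$ is mono.

(2) Steps before the switch are unchanged. For the two switched steps, Lemma B.5 gives (E2), and equation (1) gives (E1).

For later steps, proceed from left to right. Let $x$ and $\tilde x$ be corresponding prefixes that include the switched pair, and let $s$ be the next step. By induction, corresponding steps of $x$ and $\tilde x$ have the same events. So both arrows
$$U_x\to U_{\langle x,\tilde x\rangle}\leftarrow U_{\tilde x}$$
are invertible, by Lemma B.7.

The resulting isomorphism $U_x\to U_{\tilde x}$ commutes with the source and the co-matches. By Lemma A.2(1), it is the isomorphism $\xi$ of Lemma A.3(1). It therefore commutes with the target injections and with all matches. This gives (E1) for $x\cdot s$ and $\tilde x\cdot s$. It also shows that $\xi$ identifies their admissible subobjects, and hence the greatest ones. This gives (E2). ∎

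#### B.4.3 Conflict and configurations

Define an event structure by the following two relations.

- $e\mathrel\# e'$ if there is no derivation $d$ with $e,e'\in\mathrm{ev}(d)$.
- $X\vdash e$ if some occurrence $d\cdot t$ of $e$ has $\mathrm{ev}(d)\subseteq X$.

Every set $\mathrm{ev}(d)$ is a configuration, so the structure is live. The next lemma is the reason that binary conflict suffices.

**Lemma B.11.** *If $d\cdot t$ and $d\cdot v$ have distinct events that are not in conflict, then $t$ and $v$ are the first steps of the two sides of a diamond.*

*Proof.* Some derivation contains both events. By symmetry, we may assume that
$$d\cdot t\approx x\cdot t^*,\qquad d\cdot v\approx y\cdot v^*,\qquad y=x\cdot t^*\cdot c .$$
In $U_{\langle d,y\rangle}$, the matches of $t$ and $t^*$ agree, and so do those of $v$ and $v^*$.

We first show that $D_v$ contains $m_t$. The event of $d\cdot t$ belongs to $\mathrm{ev}(y)$ but, by the invariant, not to $\mathrm{ev}(d)$. So its match is contained in a witness for $d\cdot v\approx y\cdot v^*$. The preimage of this witness in the target of $d$ is $D_v$, as required.

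Next we show that $D_t$ contains $m_v$. Let $W_1\le U_{\langle d,x\rangle}$ witness $d\cdot t\approx x\cdot t^*$. We have $U_y=U_x+_{D_{t^*}}U_c$ and $D_{t^*}\le W_{x\cdot t^*}$. The pushout
$$W_2=W_{x\cdot t^*}+_{D_{t^*}}U_c$$
exists, since it is along $\mathcal M$. By Lemma A.1(1), it is a subobject of $U_y$ with preimage $W_{x\cdot t^*}$ in $U_x$. It contains $U_c$, and hence the cells of $U_x\to U_y$ and the match of $v^*$.

Amalgamate $W_1$ and $W_2$ over $\langle x\rangle$. The resulting subobject of $U_{\langle d,y\rangle}$ contains the match of $v$, and its preimage in the target of $d$ is $D_t$. So $D_t$ contains $m_v$.

Put $P=D_t\cap D_v$. By (A2), $D_t=P+_{K_v}L_v$ and $D_v=P+_{K_t}L_t$. The remaining objects of the diamond exist because the system has rule pushouts. ∎

**Lemma B.12.** *Let $d\cdot c$ be a derivation. Let $d\cdot t$ be an occurrence of an event $e$ that conflicts with no member of $\mathrm{ev}(d\cdot c)$.*

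1. *If $e\in\mathrm{ev}(d\cdot c)$, then $d\cdot c\equiv d\cdot t\cdot c'$ for some $c'$.*
2. *Otherwise, $e$ has an occurrence of the form $d\cdot c\cdot t'$.*

*Proof.* Use induction on the length of $c$. If $c$ is empty, then $e\notin\mathrm{ev}(d)$, and we take $t'=t$.

Let $c=v\cdot c_1$. If $d\cdot v$ has event $e$, then $v=t$ by Lemma B.10(1), and we are done. Otherwise Lemma B.11 gives a diamond with sides $v\cdot t_1$ and $t\cdot v_1$. By Lemma B.10(2), the occurrence $d\cdot v\cdot t_1$ has event $e$.

Apply the induction hypothesis to $d\cdot v$, $c_1$ and $t_1$. This gives (2) directly. In case (1), it gives
$$d\cdot c\equiv d\cdot v\cdot t_1\cdot c''\equiv d\cdot t\cdot v_1\cdot c''$$
for some $c''$. ∎

*Proof of Theorem 3.11.* By Lemma B.10(2), $[d]\mapsto\mathrm{ev}(d)$ is a well-defined monotone map from $\mathrm{Tr}(G)$ to the finite configurations.

Suppose that $\mathrm{ev}(d')\subseteq\mathrm{ev}(d)$. Applying Lemma B.12(1) to the steps of $d'$ in turn gives $d\equiv d'\cdot c$ for some $c$. If the two sets are equal, then $c$ is empty, because distinct steps of a derivation have distinct events. So the map is an order embedding.

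For surjectivity, let $C$ be a finite configuration. Concatenate sequences securing its elements and remove repetitions. By monotonicity of enabling, this enumerates $C$ as $e_1,\dots,e_k$ with $\{e_1,\dots,e_{i-1}\}\vdash e_i$ for all $i$.

Suppose inductively that $\mathrm{ev}(d)=\{e_1,\dots,e_{i-1}\}$. There is an occurrence $d'\cdot t$ of $e_i$ with $\mathrm{ev}(d')\subseteq\mathrm{ev}(d)$, so $d\equiv d'\cdot c$ for some $c$. Since $C$ is conflict-free, Lemma B.12(2) extends $d'\cdot c$ by a step with event $e_i$. Hence $C$ is the set of events of a derivation.

Finally, every configuration is the directed union of its finite subconfigurations, and directed unions of configurations are configurations. So the poset of all configurations is the ideal completion of $\mathrm{Tr}(G)$. By the result of [2] recalled in §3.4, it is a weak prime domain. ∎
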